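# Fractional and infinite commutation for Schrödinger operators with strongly singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostenko, Sakhnovich and Teschl showed that a single commutation multiplies the spectral measure of a strongly singular Schrödinger operator by $(t-\lambda)^{\pm1}$. We extend this to arbitrary real powers, to infinite products, and to multipliers of superpolynomial growth. Within a natural class of increasing multipliers $w$, a transform on $(a,\infty)$ exists if and only if $\int^\infty t^{-3/2}\log w(t)\,dt<\infty$. We also show that the multiplier $(t-\lambda)^{l'-l}$ gives a bijection between perturbed Bessel operators with arbitrary real angular momenta $l,l'\ge-\frac12$. Thus Krein's reduction to $l=0$ holds for non-integer $l$.

## 1. Introduction

### Setting

Let $-\infty\le a<b\le\infty$ and let $q\in H^{-1}_{\rm loc}(a,b)$ be real; this includes $q\in L^1_{\rm loc}$. A *pair* $(H,\phi)$ consists of

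- a self-adjoint realization $H$ of $-d^2/dx^2+q$ with separated boundary conditions, and
- a real entire family $\phi(z,\cdot)$ of nontrivial solutions of $-y''+qy=zy$ lying in the domain of $H$ near $a$.

Such a $\phi$ exists exactly when the restriction of $H$ to $(a,c)$ has discrete spectrum.

We use the following standard facts [KST1], [EGNT, §2]. There is a real entire solution $\theta$ with $W(\theta,\phi)=1$. The singular Weyl function $M$ is defined by requiring that $\psi=\theta+M\phi$ lie in the domain of $H$ near $b$. The spectral measure $\rho$ is determined by the property that
$$M(z)-\int_{[-R,R]}\frac{d\rho(t)}{t-z}\quad\text{is holomorphic in }|z|<R\text{, for every }R.\tag{1}$$
The map $h\mapsto\hat h=\int\phi(\cdot,x)h(x)\,dx$ is unitary onto $L^2(\rho)$ and diagonalizes $H$.

**Standing hypothesis.** As in [KST2], the given operator $H$ is bounded below and limit point at $b$. Adding a constant, we assume $\inf\sigma(H)>0$.

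### Previous results

Continuing work of Crum and Krein [Kr], Kostenko, Sakhnovich and Teschl [KST2, Theorems 3.4 and 3.7] proved that a single commutation at $\lambda$ multiplies $M$ by $(z-\lambda)^{\pm1}$. For perturbed Bessel operators it changes $l$ by $\pm1$. Piorkowski and Stanfill [PS] extended the resulting reduction to all endpoints of finite regularization index. These results use finitely many commutations, so their multipliers are rational.

Kotani [Kot] and Langer and Woracek [LW] solved inverse problems for measures of polynomial growth. Their solutions are strings or canonical systems, which need not be Schrödinger operators.

For Bessel operators, the reduction of the inverse problem to $l=0$ is known for integer $l$ [Kr], [AHM]. For real $l$ there are spectral asymptotics and uniqueness theorems [KT2], and reconstruction procedures for a fixed singularity [FY]. To my knowledge, no correspondence of spectral measures was known between Bessel classes whose angular momenta differ by a non-integer.

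### Results

Replacing $\phi$ by $e^{h(z)}\phi$ changes $\rho$ without changing $H$, so a normalization is needed. Write $\|\phi(z)\|_x=|\phi(z,x)|+|\phi^{[1]}(z,x)|$, where $\phi^{[1]}$ is the quasi-derivative.

**Definition.** A pair $(\tilde H,\tilde\phi)$ on $(a,b)$ is a *$w$-transform* of $(H,\phi)$ if $d\tilde\rho=w\,d\rho$ and, for every $x$,
$$\log\frac{\|\tilde\phi(z)\|_x}{\|\phi(z)\|_x}=o(|z|^{1/2}),\qquad |z|\to\infty .\tag{2}$$

For $\kappa_0>0$ and real $\xi$ with $\int_{\kappa_0}^\infty|\xi|\kappa^{-3}d\kappa<\infty$, put
$$w(z)=\exp\int_{\kappa_0}^\infty\frac{2z\,\xi(\kappa)}{\kappa(z+\kappa^2)}\,d\kappa,\qquad z\in\mathcal O:=\mathbb C\setminus(-\infty,-\kappa_0^2].\tag{3}$$
The main examples are these.

- $\xi\equiv s$ gives $w=(1+z/\kappa_0^2)^s$.
- The counting function of a sequence $(\kappa_n)$ gives $w=\prod_n(1+z/\kappa_n^2)$.
- $\xi=\kappa^{2\nu}$ with $0<\nu<1$ gives $\log w(t)\sim\pi t^\nu/\sin\pi\nu$.

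**Theorem 1.** *Suppose that $\int_{\kappa_0}^\infty|\xi|\kappa^{-2}d\kappa<\infty$ and that both of the following hold.*

*(a) $a=-\infty$; or $\xi\ge0$ for large $\kappa$; or $\xi\ge-1$ for large $\kappa$ and $\int_a\phi(0,x)^{-2}dx=\infty$.*

*(b) $b=\infty$; or $\xi\le1$ for large $\kappa$.*

*Then $(H,\phi)$ has a $w$-transform $(H_w,\phi_w)$, unique up to the sign of $\phi_w$. The function $M_w-wM$ extends holomorphically to $\mathcal O$. If $q\in L^2_{\rm loc}(a,b)$, then $q_w\in L^2_{\rm loc}(a,b)$.*

The case $\xi\equiv1$ is the single commutation of [KST2] at $\lambda=-\kappa_0^2$. Theorem 1 gives $(t-\lambda)^s$ for $0\le s\le1$ on every interval, for all $s\ge0$ on $(a,\infty)$, and for all real $s$ on $\mathbb R$. Its integrability condition is sharp for every $H$.

**Theorem 2.** *Let $\xi\ge0$. If $(H,\phi)$ has a $w$-transform, then*
$$\int_0^\infty t^{-3/2}\log w(t)\,dt=2\pi\int_{\kappa_0}^\infty\xi\,\kappa^{-2}d\kappa<\infty .$$
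*Hence, for $b=\infty$, this condition is necessary and sufficient.*

**Corollary 3.** *Let $b=\infty$, $q\in L^1_{\rm loc}$, $0<\kappa_1\le\kappa_2\le\dots$ and $\sum1/\kappa_n<\infty$. The operators obtained from $H$ by successive single commutations at $-\kappa_1^2,\dots,-\kappa_n^2$ converge in the strong resolvent sense to $H_w$, where $w=\prod_n(1+z/\kappa_n^2)$.*

Fix $\beta\in[0,1]$. For $l\ge-\frac12$, let $\mathcal B_l$ be the class of semibounded operators
$$-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}+q^\circ(x)\quad\text{on }(0,\infty),\qquad x^\beta q^\circ\in L^2_{\rm loc}[0,\infty),$$
with the Friedrichs condition at $0$. Normalize $\phi(z,x)\sim\sqrt\pi\,(x/2)^{l+1}/\Gamma(l+\frac32)$ as $x\to0$.

**Theorem 4.** *Let $l,l'\ge-\frac12$ and $\lambda$ be real. The relation $d\tilde\rho=(t-\lambda)^{l'-l}d\rho$ defines a bijection*
$$\{H\in\mathcal B_l:\inf\sigma(H)>\lambda\}\to\{\tilde H\in\mathcal B_{l'}:\inf\sigma(\tilde H)>\lambda\}.$$

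Take $\beta=0$ and $l'=0$. Then a measure $\rho$ with $\inf\operatorname{supp}\rho>\lambda$ belongs to an operator in $\mathcal B_l$ if and only if $(t-\lambda)^{-l}d\rho$ belongs to a regular Dirichlet operator with potential in $L^2_{\rm loc}[0,\infty)$. The latter is the classical Gelfand–Levitan case.

We do not treat the threshold case $\lambda=\inf\sigma(H)$. For $q\in L^1_{\rm loc}$ we assert only that $q_w\in H^{-1}_{\rm loc}$.

**Method.** We replace discrete commutations by a flow generated by the diagonal Green's function. Such flows occur in McKean [McK] and, together with their local conservation laws, in Killip and Vişan [KV]. The interpolation of factorization algorithms by Toda flows [DLT] is a finite-dimensional model. Here we show that, in impedance variables, the flow is globally Lipschitz in the supremum norm however singular $q$ is. We then prove local estimates that control it for infinite time.

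## 2. The flow

Since $H$ is strictly positive, $\phi(0,\cdot)$ has no zeros, and we take it positive. Put
$$\omega=\log\phi(0,\cdot)\in H^1_{\rm loc},\qquad v=\omega',\qquad p=e^{2\omega},\qquad\text{so that } q=v'+v^2 .$$
The substitution $y=e^\omega f$ turns the spectral equation into $-(pf')'=zpf$, that is,
$$F'=UF,\qquad F=\binom f{pf'},\qquad U=\begin{pmatrix}0&1/p\\-zp&0\end{pmatrix}.$$
Wronskians become determinants. Let $\Phi,\Theta,\Psi$ be the vectors corresponding to $\phi,\theta,\psi$.

The condition at $a$ becomes $pf'\to0$. Thus $H$ corresponds to the form $\int p|f'|^2$ on all $f$ with $f,f'\in L^2(p\,dx)$, as in [KST2, Lemma 3.3]. Moreover,
$$m(x):=\int_a^xp<\infty,\qquad L(x):=\int_x^b\frac1p<\infty,\qquad\int^bp=\infty.\tag{4}$$
The second statement holds because the right Weyl solution at $z=0$ has finite energy near $b$ and $pf'$ is a nonzero constant. The third then follows from the limit point assumption.

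Conversely, every continuous $\omega$ satisfying (4) defines in this way a nonnegative operator that is limit point at $b$. Bounded changes of $\omega$ preserve (4).

For any continuous $\omega$, an infinite endpoint is limit point. Indeed, let $r=\int_c^x1/p$, which is a solution at $z=0$. In the product $1=(p^{1/2}r)(p^{-1/2}r^{-1})$ the second factor is square integrable near the endpoint, so the first is not.

For $k>0$ define
$$N_-(k,x)=\min_{f(x)=1}\int_a^xp(f'^2+k^2f^2),\qquad N_+(k,x)=\min_{f(x)=1}\int_x^bp(f'^2+k^2f^2).$$
The minimizers are multiples of the positive left and right Weyl solutions $u_-,u_+$ at $z=-k^2$, and $N_\pm=\mp pu_\pm'/u_\pm$. The quantity $N_\pm u_\pm^2$ is a tail of an energy integral, so it tends to $0$ at the corresponding endpoint. The definitions give
$$1\le\frac{N_\pm(k')}{N_\pm(k)}\le\frac{k'^2}{k^2}\quad(k\le k'),\qquad\Big|\log\frac{N_\pm[\omega]}{N_\pm[\tilde\omega]}\Big|\le2\|\omega-\tilde\omega\|_\infty,\tag{5}$$
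$$N_-\le k^2m,\qquad N_+\ge1/L.\tag{6}$$
The last inequality uses $u_+(b)=0$, which follows from (4). Comparison with constant $p$ shows that if $|\omega-\omega(x)|\le E$ on $[x-d,x+d]$, then
$$e^{-2E}\tanh kd\le\frac{N_\pm(k,x)}{kp(x)}\le e^{2E}\coth kd.\tag{7}$$

Set
$$G=\frac1{N_-+N_+},\quad A=(N_--N_+)G,\quad D=N_-N_+G,\quad g=pG,\quad\alpha_\pm=\log\frac{N_\pm}{kp}.$$
Then $|A|<1$ and $2N_\mp G=1\pm A$, and $g$ is the diagonal Green's function of $H$ at $-k^2$. The Riccati equations $N_\pm'=\pm(N_\pm^2/p-k^2p)$ give
$$G'=\frac Ap,\quad D'=-k^2pA,\quad A'=2\Big(k^2pG-\frac Dp\Big),\quad\alpha_\pm'=-2v\pm2k\sinh\alpha_\pm.\tag{8}$$

Our flow is
$$\dot\omega_\kappa=\frac{\xi(\kappa)}\kappa A,\qquad\omega_{\kappa_0}=\omega.\tag{9}$$
A dot denotes $d/d\kappa$. Unless stated otherwise, all quantities are computed from $\omega_\kappa$ at $k=\kappa$.

By (5), the map $(k,h)\mapsto A[\omega+h]$ is continuous from $(0,\infty)\times C_b(a,b)$ to $C_b(a,b)$. It is bounded by $1$ and $2$-Lipschitz in $h$. So Picard iteration gives a unique global solution of (9) in $\omega+C_b(a,b)$. By (8), $\omega_\kappa-\omega\in C^1$ and
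$$\dot v=\frac\xi\kappa A',\qquad\dot q=\frac\xi\kappa(A''+2vA')=4\kappa\xi\,g',\qquad g'=2vg+A.\tag{10}$$

## 3. Transport of Weyl solutions

For $z\in\mathcal O$, let $T_\kappa(z,x)$ solve $\dot T=VT$ with $T_{\kappa_0}=I$, where
$$V=\frac{2\xi}{\kappa(z+\kappa^2)}V_0,\qquad V_0=\begin{pmatrix}-zN_-G&-\kappa^2G\\zD&-zN_+G\end{pmatrix}.$$
Since $\operatorname{tr}V_0=-z$, we have $\det T_\kappa=1/w_\kappa$, where $w_\kappa$ is (3) with the integral stopped at $\kappa$. Let $\mathcal O'=\mathcal O\setminus[0,\infty)$, which is connected.

**Lemma 5.** *For $z\in\mathcal O'$, the vectors $\Phi_\kappa=T_\kappa\Phi$ and $\Psi_\kappa=w_\kappa T_\kappa\Psi$ are left and right Weyl solutions for $\omega_\kappa$. The vector $\Phi_\kappa=(f,pf')^{\mathsf T}$ extends to an entire function. For $\operatorname{Re}z\le0$ and $k=|z|^{1/2}>0$,*
$$|\partial_\kappa\log f|\le\frac{3|\xi|}\kappa\,G\,N_-(\min(k,\kappa)),\qquad|pf'/f|\le2N_-(k).\tag{11}$$

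*Proof.* From (8),
$$V_0'=\begin{pmatrix}-zA'/2&-\kappa^2A/p\\-z\kappa^2pA&zA'/2\end{pmatrix},\qquad[V_0,U]=\begin{pmatrix}zA'/2&-zA/p\\-z^2pA&-zA'/2\end{pmatrix}.$$
Since $\dot p=2\xi Ap/\kappa$, this gives $\dot U=V'+[V,U]$. Hence $Z=T'-U_\kappa T+TU_{\kappa_0}$ solves $\dot Z=VZ$ with initial value zero. So $T_\kappa$ maps solutions to solutions.

Let $z=-k^2\in(-\kappa_0^2,0)$, fix $x$, and let $n(\kappa)=N_-(k,x)$, with minimizer $f$. By (5), $n$ is locally absolutely continuous. The energy of a fixed minimizer, regarded as a function of time, touches $n$ from above. Therefore, for almost every $\kappa$,
$$\dot n=\int_a^x\dot p\,(f'^2+k^2f^2).$$
The integrand equals $\det(F,\dot UF)=\det(F,VF)'$, and
$$\det(F,V_0F)=zDf^2+zAf\,pf'+\kappa^2G(pf')^2 .$$
By (5) and the inequalities $D\le N_-$ and $G\le1/N_-$, this is $O(N_-(k)f^2)$. It therefore vanishes at $a$.

Thus $\dot n=\det(F,VF)$ with $F=(1,n)^{\mathsf T}$. This is the Riccati equation of the system $\dot F=VF$, so $T_\kappa$ transports the left Weyl direction. The same argument applies at $b$. The Weyl ratios $pf'/f$ are holomorphic off $[0,\infty)$, so the conclusion extends to all of $\mathcal O'$.

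Let $H^D\ge0$ be the operator in $L^2((a,x),p)$ with a Dirichlet condition at $x$. The left Weyl solution with $f(x)=1$ is $1+z(H^D-z)^{-1}1$, and $pf'(x)=-z\int_a^xpf$. By the spectral theorem there is a positive measure $\mu$ on $[0,\infty)$ such that
$$\frac{pf'}f=\int\frac{-z\,d\mu(t)}{t-z},\qquad N_-(k)=\int\frac{k^2\,d\mu(t)}{t+k^2}.$$
The first row of $\dot\Phi_\kappa=V\Phi_\kappa$ now reads
$$\partial_\kappa\log f=\frac{2\xi}\kappa G\int\frac z{t-z}\,\frac{\kappa^2}{t+\kappa^2}\,d\mu(t).$$
For $\operatorname{Re}z\le0$ we have $|t-z|\ge(t+|z|)/\sqrt2$, which gives (11). The right side is holomorphic in $\operatorname{Re}z<0$ and bounded there by $3|\xi|/\kappa$. Integration in $\kappa$ therefore continues $f$, and hence $pf'$, across the negative axis. ∎

## 4. Local estimates

**Lemma 6.** *Let $J'\subset\operatorname{int}J$, where $J',J\subset(a,b)$ are compact intervals. Let $K\ge\max(\kappa_0,\frac12)$, $\varepsilon=\int_K^\infty|\xi|\kappa^{-2}d\kappa$ and $\|v_K\|_{L^2(J)}\le E$. There are positive constants $\varepsilon_0(J,J')$, $\varepsilon_1(J,J',E)$ and $C(J,J',E)$ such that, for $\kappa\ge K$:*

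*(i) If $\varepsilon\le\varepsilon_0$, then $\|v_\kappa\|_{L^2(J')}\le C$ and $\|\dot\omega_\kappa\|_{L^2(J')}\le C|\xi|\kappa^{-2}$.*

*(ii) If $\varepsilon\le\varepsilon_1$ and $q\in L^2_{\rm loc}$, then $\|q_\kappa\|_{L^2(J')}\le\|q_K\|_{L^2(J)}+C$.*

*Proof.* We begin with a moving cutoff argument. Suppose that a density $e\ge0$ satisfies $\dot e=\xi\kappa^{-2}j'$, and that
$$\int|j|\zeta^2\le c_0\int e\zeta^2+c_1\|\zeta'\|_\infty^2\tag{12}$$
for smooth $\zeta$ supported in $|x-x_0|\le R$. For $R'<R$, choose a nonincreasing $\chi$ equal to $1$ on $(-\infty,R']$ and to $0$ on $[R,\infty)$, with $\sqrt{-\chi'}$ smooth. Put $\sigma(\kappa)=\int_K^\kappa|\xi(k)|k^{-2}dk$.

Assume $c_0\varepsilon<R'$, and apply (12) with $\zeta^2=-\chi'(|x-x_0|+c_0\sigma)$. This gives
$$\frac d{d\kappa}\int e\,\chi(|x-x_0|+c_0\sigma)\,dx\le\dot\sigma\int(|j|-c_0e)\zeta^2\le C\dot\sigma .$$
Consequently
$$\int_{|x-x_0|\le R'-c_0\varepsilon}e_\kappa\le\int_{|x-x_0|\le R}e_K+C\varepsilon.\tag{13}$$

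(i) Put $P_\pm=\cosh\alpha_\pm-1$. By (8),
$$\kappa^2(2P_\pm+P_\pm^2)=\kappa^2\sinh^2\alpha_\pm\le v^2\pm\kappa P_\pm'.\tag{14}$$
Multiply by $\zeta^2$, integrate by parts, and absorb the term containing $P_\pm^2$. We obtain
$$2\kappa^2\int P_\pm\zeta^2\le\int v^2\zeta^2+\int\zeta'^2.\tag{15}$$
Also by (8), $(\kappa pG+D/(\kappa p))'=vA'/\kappa$. Hence $e=v^2$ has the flux
$$j=2\kappa^2\Big(\kappa pG+\frac D{\kappa p}-1\Big)=2\kappa^2\frac{(e^{\alpha_-}-1)(e^{\alpha_+}-1)}{e^{\alpha_-}+e^{\alpha_+}}.$$
We have
$$|j|\le4\kappa^2\big|\sinh(\alpha_-/2)\sinh(\alpha_+/2)\big|\le\kappa^2(P_-+P_+).$$
So (12) holds with $c_0=1$, and (13) bounds $v_\kappa$ in $L^2$ on a neighbourhood of $J'$. Finally, $A^2=\tanh^2\frac{\alpha_--\alpha_+}2\le P_-+P_+$, so (15) bounds $\kappa A$ in $L^2(J')$.

(ii) Put $y_\pm=v\mp\kappa(e^{\alpha_\pm}-1)$ and $Y_\pm=e^\omega y_\pm$. By (8),
$$Y_\pm'=e^\omega q\pm\kappa(1+e^{\alpha_\pm})Y_\pm,\qquad(GY_-Y_+)'=qg'.$$
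By (10), $e=q^2$ has the flux $j=8\kappa^3gy_-y_+$.

Work on an interval intermediate between $J'$ and $J$. By (i), the oscillation of $\omega_\kappa$ is bounded there. By (7), so are $\alpha_\pm$ and $\kappa g$. By (15), $y_\pm$ are then bounded in $L^2$.

The equation for $Y_\pm$ implies $\kappa^2Y_\pm^2\le pq^2\pm\kappa(Y_\pm^2)'$, and therefore
$$\kappa^2\int Y_\pm^2\zeta^2\le2\int pq^2\zeta^2+4\int Y_\pm^2\zeta'^2 .$$
Since $|j|\le C\kappa^2(y_-^2+y_+^2)$, (12) holds with constants depending only on $J,J',E$. Now apply (13). ∎

## 5. Proof of Theorem 1

**Step 1: the limit.** Apply Lemma 6(i) with $K$ large. It shows that $\omega_\kappa$ is bounded in $H^1_{\rm loc}$ and converges in $L^2_{\rm loc}$. Hence it converges locally uniformly to some $\omega_\infty\in H^1_{\rm loc}$. Put $q_w=\omega_\infty''+\omega_\infty'^2$.

If $q\in L^2_{\rm loc}$, Lemma 6(ii) now bounds $q_\kappa$ in $L^2_{\rm loc}$. The identity $v_\kappa'=q_\kappa-v_\kappa^2$ bounds $v_\kappa$ first in $L^\infty_{\rm loc}$ and then in $H^1_{\rm loc}$. So $q_w\in L^2_{\rm loc}$.

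By (7), locally uniformly in $x$,
$$N_\pm(k,x)\asymp k\qquad\text{for all }k,\kappa\ge\kappa_0.\tag{16}$$
Thus $\|V\|\le C|\xi|\kappa^{-2}$ for bounded $z$ and large $\kappa$. It follows that $T_\kappa$, $\Phi_\kappa$ and $\Psi_\kappa$ converge locally uniformly for $z$ in $\mathcal O$, $\mathbb C$ and $\mathcal O'$ respectively. The limits $\Phi_\infty$ and $\Psi_\infty$ are nonzero solutions for $\omega_\infty$, real for real $z$, and $\det(\Psi_\infty,\Phi_\infty)=1$. Also $\Phi_\infty(0,x)=(1,0)^{\mathsf T}$.

For non-real $z$, the first component of $\Phi_\kappa$ satisfies
$$\int_a^xp_\kappa|f_\kappa(z)|^2=\frac{\det(\Phi_\kappa(z,x),\Phi_\kappa(\bar z,x))}{z-\bar z}.$$
This divided difference is bounded on bounded sets of $z$, uniformly in $\kappa$. By Fatou's lemma, $z\mapsto f_\infty(z,\cdot)\in L^2((a,x),p_\infty)$ is locally bounded, and hence entire. In the same way, the first component of $\Psi_\infty$ is holomorphic on $\mathcal O'$ with values in $L^2((x,b),p_\infty)$.

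At a limit point endpoint, in particular at an infinite one, these are therefore the Weyl solutions.

**Step 2: finite endpoints.** By (6), $D\to0$ at $a$ and $G\to0$ at $b$. So (8) gives
$$\dot m=-2\xi\kappa^{-3}D,\qquad\dot L=2\xi\kappa^{-1}G.$$
Also by (8),
$$-(Du_+^2)'=Ap(u_+'^2+\kappa^2u_+^2)+pu_+'^2,$$
$$(G(pu_-')^2)'=Ap(u_-'^2+\kappa^2u_-^2)+\kappa^2pu_-^2 .$$
Both differentiated quantities are at most $N_\pm u_\pm^2$, so they vanish at the corresponding endpoint. Normalize $u_\pm(x)=1$ and differentiate the minima $N_\pm(\kappa,x)$ as in Lemma 5. The result is
$$\frac d{d\kappa}\Big(m+\frac{N_+}{\kappa^2}\Big)=-\frac{2(1+\xi)}{\kappa^3}\int_x^bpu_+'^2,\qquad\frac d{d\kappa}\Big(L+\frac1{N_-}\Big)=-\frac{2\kappa(1-\xi)}{N_-^2}\int_a^xpu_-^2 .$$

Let the inequalities in (a) and (b) hold for $\kappa\ge K$. We claim that
$$\lim_{x\to a}\sup_{\kappa\ge K}m_\kappa(x)=0\ \text{ if }a>-\infty,\qquad\lim_{x\to b}\sup_{\kappa\ge K}L_\kappa(x)=0\ \text{ if }b<\infty.\tag{17}$$

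- If $\xi\ge0$, then $m_\kappa\le m_K$.
- If $\xi\ge-1$, it suffices to show that $N_+\to0$ at $a$ at time $K$. A test function proportional to $\int_y^c1/p$ on $(x,c)$ gives $N_+\le(\int_x^c1/p)^{-1}+K^2m(c)$. Since $\int_a1/p=\infty$, we may let $x\to a$ and then $c\to a$.
- If $\xi\le1$, it suffices to show that $N_-\to\infty$ at $b$ at time $K$. Distinguishing whether or not the minimizer stays above $\frac12$ on $[c,x]$ gives $4N_-\ge\min(K^2\int_c^xp,\ 1/L(c))$. Let $x\to b$ and then $c\to b$.

Now let $z=-k^2\in(-\kappa_0^2,0)$. For the left Weyl solution, $|f|$ increases and $|pf'|\le k^2m_\kappa|f|$ by (6). For the right one, $|pf'|$ decreases and $|f|\le L_\kappa|pf'|$. Let $\kappa\to\infty$ and use (17). We find that $L_\infty<\infty$ and
$$p_\infty f'\to0\ \text{ at $a$ for }\Phi_\infty,\qquad f+L_\infty p_\infty f'\to0\ \text{ at $b$ for }\Psi_\infty .$$
These expressions are Wronskians with the real solutions $1$ and $L_\infty$ at $z=0$. At a limit circle endpoint they define self-adjoint boundary conditions, and we use these conditions to define $H_w$. By Step 1 and the Lagrange identity, the boundary values are holomorphic in $z$. They therefore vanish identically.

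So $\Phi_\infty$ and $\Psi_\infty$ give Weyl solutions $\phi_w$ and $\psi_w$ of $H_w$, and $(H_w,\phi_w)$ is a pair.

**Step 3: the spectral measure.** Choose a real entire solution $\Theta_w$ with $\det(\Theta_w,\Phi_\infty)=1$. Then
$$M_w=\det(\Theta_w,\Psi_\infty)=wM+w\det(\Theta_w,T_\infty\Theta).$$
The last term is holomorphic in $\mathcal O$. By (1), $d\rho_w=w\,d\rho$ on $(-\kappa_0^2,\infty)$.

The diagonal Green's functions for $\omega_\kappa$ are Herglotz functions of $z$ with measures supported in $[0,\infty)$. They converge to that of $H_w$, whose measure is $\phi_w(t,x)^2d\rho_w(t)$. Since $x$ is arbitrary, $\rho_w$ has no mass on $(-\infty,0)$.

**Step 4: growth.** Let $k=|z|^{1/2}\ge\kappa_0$ and
$$\Omega(k)=\int_{\kappa_0}^\infty|\xi|\kappa^{-2}\min(k,\kappa)\,d\kappa .$$
By dominated convergence, $\Omega(k)=o(k)$.

For $\operatorname{Re}z\le0$, (11) and (16) show that the left side of (2) is $O(\Omega(k)+\log(2+k))$. For $\operatorname{Re}z\ge0$, use the norm $|F_1|+|F_2|/k$ on $\mathbb C^2$. In this norm (16) gives
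$$\|V\|\le C\frac{|\xi|}\kappa\,\frac{k^2+k\kappa}{k^2+\kappa^2}\le C|\xi|\kappa^{-2}\min(k,\kappa).$$
Hence $\|T_\infty^{\pm1}\|\le e^{C\Omega(k)}$. This proves (2).

**Step 5: uniqueness.** Let $(H_j,\phi_j)$, $j=1,2$, be two $w$-transforms, and put $E_j=\phi_j(\cdot,x)+i\phi_j^{[1]}(\cdot,x)$. In the upper half-plane, $|E_j|\asymp\|\phi_j\|_x$. By (2), $\log|E_1/E_2|$ has a positive harmonic majorant $C(1+\operatorname{Re}\sqrt{-iz})$. So $E_1/E_2$ is of bounded type.

By [EGNT, Theorem 3.4 and its proof], two Schrödinger pairs with equal spectral measures and with $E_1/E_2$ of bounded type are translates of each other: $\phi_1(z,x)=\pm\phi_2(z,x+d)$. If $d\ne0$, then (7) gives
$$\big|\log|\phi_2(-k^2,x+d)/\phi_2(-k^2,x)|\big|\ge ck$$
for large $k$, contradicting (2). ∎

**Proof of Corollary 3.** Let $\xi$ be the counting function of $(\kappa_n)$. A single commutation acts on $(\phi,\phi')$ by an invertible rational matrix function of $z$, so it satisfies (2). By [KST2, Theorem 3.4] and uniqueness, the $n$-th operator is the transform associated with $\min(\xi,n)$.

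Its flow agrees with that of $\xi$ up to time $\kappa_{n+1}\to\infty$, and the estimates in Step 1 are uniform in $n$. So the Green's functions converge locally uniformly to that of $H_w$. This gives weak, and hence strong, resolvent convergence. ∎

## 6. Proof of Theorem 2

The equality of the two integrals follows from Fubini's theorem. Suppose that they diverge and that $(\tilde H,\tilde\phi)$ is a $w$-transform. The auxiliary function $Z$ below is modelled on arguments of de Branges [dB].

Fix $c\in(a,b)$ and let $P(z)=\int_a^c\tilde\phi(z,x)\tilde\phi(0,x)\,dx$. This is a nonzero element of $L^2(w\,d\rho)$. By the Lagrange identity and (2),
$$|P(z)|\le Ce^{o(|z|^{1/2})}\|\phi(z)\|_c .$$
Let $h\in L^2$ be real with compact support in $(c,b)$, and put $d\mu=P\hat h\,d\rho$. Then $\int w^{1/2}d|\mu|<\infty$, and $w\ge1$ is increasing on $[0,\infty)$. By (1), the function
$$Z(z)=\int\frac{d\mu(t)}{t-z}-P(z)\int\psi(z,y)h(y)\,dy$$
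is entire.

Near $c$ we have $(H-z)^{-1}h=\phi(z,\cdot)\int\psi h$. Point values of a function and of its quasi-derivative are bounded in the graph norm of $H$. Hence
$$\|\phi(z)\|_c\Big|\int\psi h\Big|\le C\frac{1+|z|}{|\operatorname{Im}z|}.$$
Averaging the subharmonic function $\log^+|Z|$ over unit discs gives $\log^+|Z(z)|=o(|z|^{1/2})$.

For $z=-k^2$ with $k$ large, (7) shows that $\|\phi(z)\|_c|\psi(z,c)|\le C$. It also shows that $|\psi(z,y)/\psi(z,c)|\le Ce^{-2\delta k}$ on $\operatorname{supp}h$, for some $\delta>0$. So $Z\to0$ along the negative axis. By the Phragmén–Lindelöf principle, $Z\equiv0$. Consequently
$$\int_0^\infty e^{-ks}\Big(\int\cos(s\sqrt t)\,d\mu(t)\Big)ds=\int\frac{k\,d\mu(t)}{t+k^2}=O(e^{-\delta k}).$$
A bounded continuous function whose Laplace transform is $O(e^{-\delta k})$ vanishes on $[0,\delta]$; see [Si, Appendix 2]. So the even measure $\nu$ obtained from $\mu$ by the substitution $t=k^2$ has a Fourier transform that vanishes on $[-\delta,\delta]$.

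The Levinson–Beurling theorem [Koo, Chapter VII] states that a finite measure $\nu$ whose Fourier transform vanishes on an interval is zero, provided that
$$\int_1^\infty k^{-2}\log|\nu|([k,\infty))\,dk=-\infty .$$
It applies here because $|\nu|([k,\infty))\le Cw(k^2)^{-1/2}$. Thus $P\hat h=0$ on $\operatorname{supp}\rho$. For each $t$ we can choose $h$ with $\hat h(t)\ne0$. So $P=0$ on $\operatorname{supp}\rho$, a contradiction. ∎

## 7. Proof of Theorem 4

Shift the energy so that $\lambda=-\kappa_0^2<0<\inf\sigma(H)$, and put $\gamma=l+1\ge\frac12$. We use the following known facts about $H\in\mathcal B_l$ ([KT1, §3], [KT2, Theorem 2.1 and §§3–4]).

- As $x\to0$, $\omega-\gamma\log x$ has a finite limit and $xv\to\gamma$.
- The entire functions $\phi(\cdot,x)$ and $\phi'(\cdot,x)$ have order $\frac12$.
- $\rho((-\infty,t])\sim t^{l+3/2}/(\pi(l+\frac32))$ as $t\to\infty$, and $\rho$ determines $H$.

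The main point is the following claim.

**Claim.** *There is $s_0\in(0,1]$, depending only on an upper bound for $l$, with this property. If $|s|\le s_0$, $l+s\ge-\frac12$, and $\Lambda$ is large enough, then the $(1+z/\Lambda^2)^s$-transform of $H$ lies in $\mathcal B_{l+s}$.*

This transform exists by Theorem 1. After dilation by a large $\Lambda$, we may assume that $\xi=s$ on $[1,\infty)$, that the flow starts at time $1$, and that initially
$$|xv-\gamma|\le\tfrac1{32}\ \text{ on }(0,4],\qquad\|x^\beta q^\circ\|_{L^2(0,4)}\le1.$$
For constant $\xi$, equation (9) is invariant under $\omega_\kappa(x)\mapsto\omega_{\kappa/r}(rx)$. We will compare the solution with its own dilates. Below, $C$ and $c$ depend only on an upper bound for $l$.

**Step 1: bounded times.** This step holds for any $H\in\mathcal B_l$ and any $\xi$. On bounded time intervals, $p_\kappa\asymp x^{2\gamma}$ near $0$. By (6) and $|G'|\le1/p$, we have $N_-/p=O(x)$ and $g=O(x^{3/4})$. Hence $1+A=O(x)$ and $A'=O(1)$. By (9) and (10), as $x\to0$ and locally uniformly in $\kappa$,
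$$v_\kappa-v=O(1),\qquad q_\kappa-q=O(x^{-1/4}),\qquad\omega_\kappa-\omega\to-\int^\kappa\xi(k)\frac{dk}k,\tag{18}$$
where the integral starts at the initial time. In particular, the flow preserves $\mathcal B_l$ over bounded time intervals.

**Step 2: kernel bounds.** Suppose that at some time $\kappa\ge1$,
$$|xv_\kappa-\gamma|\le\tfrac18\quad\text{on }(0,2].\tag{19}$$
Put $n_\pm=N_\pm/p$ and $B(t)=\min(t,1)^{3/4}$. Let $\mathcal G(x,y)$ be the Green's function of $-d^2/dx^2+q_\kappa$ at $-\kappa^2$. Then, for $x,y\le1$,
$$n_-\le C\kappa,\qquad|n_\pm-\kappa|\le\frac Cx,\qquad\mathcal G(x,y)^2\le\frac C{\kappa^2}B(\kappa x)B(\kappa y)e^{-c\kappa|x-y|}.\tag{20}$$

To see this, suppose first that $\kappa x\ge1$. Then (7) bounds $\alpha_\pm$ on $[x/2,3x/2]$. Integrating (14) from the appropriate end of this interval gives $P_\pm(x)\le Ce^{-\kappa x}+C(\kappa x)^{-2}$. So $|\alpha_\pm(x)|\le C/(\kappa x)$ and $g(x)\le C/\kappa$.

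Suppose next that $\kappa x\le1$. Then (7) gives $n_\pm\le C/x$. Since $p$ increases, (6) gives $n_-\le\kappa^2x$. Moreover,
$$G(x)\le G(1/\kappa)+\int_x^{1/\kappa}\frac1p,\qquad\frac{p(x)}{p(y)}\le\Big(\frac xy\Big)^{3/4}\quad(x\le y\le2).$$

In both cases $g(x)\le CB(\kappa x)/\kappa$. The last bound in (20) now follows from the identity $\mathcal G(x,y)^2=g(x)g(y)\exp(-|\int_x^y1/g|)$.

**Step 3: (19) holds for all times.** By Step 1, $\kappa\mapsto xv_\kappa\in L^\infty(0,2)$ is continuous. So it suffices to assume (19) up to a given time and to improve $\frac18$ to $\frac1{16}$ there.

Fix $r\in(0,2]$ and let $K=\max(1,1/(2r))$. If $K>1$, then (8), (10) and (20) give $|\dot v|\le C|s|$ and $|\dot q|\le C|s|/r$ on $[r/2,2r]$ for $\kappa\le K$. So in all cases
$$r|v_\kappa-v|+r^2|q_\kappa-q|\le C|s|\quad\text{on }[r/2,2r],\qquad\kappa\le K.$$

For later times, apply Lemma 6 to the dilated solution $\omega_{\kappa/r}(rx)$. Start at time $rK\in[\frac12,2]$, and take $J=[\frac12,2]$ and $J'=[\frac34,\frac32]$. The initial norms are at most $C$, and $\varepsilon\le2|s|$. So the subsequent change of this solution is bounded by $C$ in $H^2(J')$ and by $C|s|$ in $L^2(J')$. By interpolation, the derivative of this change is bounded uniformly by $C|s|^{1/4}$. Thus
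$$|rv_\kappa(r)-\gamma|\le\tfrac1{32}+C|s|^{1/4}\le\tfrac1{16}$$
if $s_0$ is small.

**Step 4: comparison with a dilate.** Fix $\tau\in[\frac12,1]$ and put $\tilde\omega_\kappa(x)=\omega_{\kappa/\tau}(\tau x)$. This also satisfies (9) and (19). Let $\Delta_\kappa=\tilde q_\kappa-q_\kappa$. The Bessel terms cancel, so $x^\beta\Delta_\kappa\in L^2(0,1)$ by (18). We claim that
$$\sup_{\kappa\ge1}\|x^\beta\Delta_\kappa\|_{L^2(0,1)}<\infty.\tag{21}$$

Let $Q(x,y)=\mathcal G(x,y)\tilde{\mathcal G}(x,y)$, a symmetric kernel. Green's identity on $(0,1)$ gives
$$\tilde g(x)-g(x)=-\int_0^1Q(x,y)\Delta(y)\,dy+Q(x,1)\,(\tilde v-\tilde n_+-v+n_+)(1).$$
There is no boundary term at $0$, because by Step 1 the Wronskian there is $O(y^{2\gamma})\,o(1/y)$. By (19) and (20), the last bracket is bounded and
$$\partial_xQ=\big(2\kappa\operatorname{sgn}(y-x)+O(1/x)\big)Q.$$
The leading term of $\partial_xQ$ is antisymmetric in $x$ and $y$.

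Let $I_j=[2^{-j-1},2^{-j}]$ for $j\ge0$. For $j\ge2$, choose cutoffs $0\le\chi_j\le1$ that equal $1$ on $I_j$, are supported in $I_j^*=I_{j-1}\cup I_j\cup I_{j+1}$, and satisfy $|\chi_j'|\le C2^j$.

Differentiate $\int\chi_j\Delta^2$ using $\dot\Delta=4s\kappa(\tilde g-g)'$. In the antisymmetric term, $\chi_j(x)$ may be replaced by $\frac12(\chi_j(x)-\chi_j(y))$. This is $O(2^j|x-y|)$ and vanishes unless $x$ or $y$ lies in $I_j^*$. By (20), after decreasing $c$,
$$\Big|\frac d{d\kappa}\int\chi_j\Delta^2\Big|\le C|s|\int_{I_j^*}|\Delta(x)|\frac{B(\kappa x)}{\kappa x}\Big(\int_0^1B(\kappa y)e^{-c\kappa|x-y|}|\Delta(y)|\,dy+e^{-c\kappa}\Big)dx.\tag{22}$$

Fix a finite time $\kappa_*$, and put
$$\delta_\kappa=x^\beta|\Delta_\kappa|,\qquad e_j=\sup_{1\le\kappa\le\kappa_*}\|\delta_\kappa\|_{L^2(I_j)},\qquad S=\sum_{j\ge0}e_j^2 .$$
By (18), $S<\infty$. By Step 1 of Section 5, $e_0$ and $e_1$ are bounded independently of $\kappa_*$. Since $0\le\beta\le1$, distinguishing whether $X$ and $Y$ are below or above $1$ shows that
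$$\frac{B(X)B(Y)}X\Big(\frac XY\Big)^\beta e^{-c|X-Y|}\le C(XY)^{-1/4}e^{-c|X-Y|/2}.$$
Multiply (22) by $2^{-2j\beta}$, integrate in $\kappa$, and sum over $j\ge2$. With $C_1$ independent of $\kappa_*$, we obtain
$$S\le C_1+C|s|S^{1/2}+C|s|\int_1^{\kappa_*}\!\!\iint_{(0,1)^2}\frac{e^{-c\kappa|x-y|/2}}{\kappa^{1/2}(xy)^{1/4}}\,\delta_\kappa(x)\delta_\kappa(y)\,dx\,dy\,d\kappa .$$

For $i\le j$, the kernel $e^{-c\kappa|x-y|/2}$ on $I_i\times I_j$ has operator norm at most
$$C\,2^{-(i+j)/2}(1+2^{-i}\kappa)^{-1}.$$
This follows from Schur's test if $j\le i+1$, and from the Hilbert–Schmidt bound otherwise. The contribution of $I_i\times I_j$ to the triple integral is therefore at most
$$Ce_ie_j\,2^{-(i+j)/4}\int_0^\infty\frac{\kappa^{-1/2}\,d\kappa}{1+2^{-i}\kappa}=C\pi\,2^{-|i-j|/4}e_ie_j .$$
Summing gives $S\le C_1+C|s|(S^{1/2}+S)$. For small $s_0$, this bounds $S$ independently of $\kappa_*$, which proves (21).

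**Step 5: the new angular momentum.** Let $\mathcal R$ be the Hilbert space of functions $h$ on $(0,1)$ with
$$h(0+)=0,\qquad x^{\beta-1}h'\in L^2,\qquad x^\beta h''\in L^2 .$$
Its elements satisfy $|h|+x|h'|\le C\|h\|_{\mathcal R}\,x^{3/2-\beta}$.

Put $h_\kappa=\tilde\omega_\kappa-\omega_\kappa-(\gamma+s)\log\tau$. By (18), $h_\kappa(0+)=0$ and $xh_\kappa'\to0$ at $0$. Since $h_\kappa''+(v_\kappa+\tilde v_\kappa)h_\kappa'=\Delta_\kappa$, (19) gives
$$|h_\kappa'(x)|\le\int_0^x(y/x)^{3/4}|\Delta_\kappa(y)|\,dy .$$
By Hardy's inequality and (21), $h_\kappa$ is bounded in $\mathcal R$.

Let $\kappa\to\infty$ and put $R=\omega_\infty-(\gamma+s)\log x$. We find that $R(\tau\,\cdot)-R\in\mathcal R$ for every $\tau\in[\frac12,1]$.

Let $h=R(\cdot/2)-R$. The series $R_1=-\sum_{n\ge0}h(2^{-n}\,\cdot)$ converges in $\mathcal R$, because its $n$-th term has norm at most $2^{-n(3/2-\beta)}\|h\|_{\mathcal R}$. The function $\Pi=R-R_1$ satisfies $\Pi(x/2)=\Pi(x)$. It also satisfies $\Pi(\tau x)-\Pi(x)\to0$ as $x\to0$, for every $\tau\in[\frac12,1]$. So $\Pi$ is constant. Hence
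$$q_w-\frac{(l+s)(l+s+1)}{x^2}=R_1''+R_1'^2+\frac{2(\gamma+s)}xR_1'\in x^{-\beta}L^2(0,1).$$
By Theorem 1, $q_w\in L^2_{\rm loc}(0,\infty)$. The solution $e^{\omega_\infty}\asymp x^{l+s+1}$ is principal at $0$, so the boundary condition is the Friedrichs one. The Claim is proved.

**Conclusion.** Undo the dilation and apply a second transform, with $\xi=s\mathbf 1_{[\kappa_0,\Lambda]}$. By Step 1 it preserves $\mathcal B_{l+s}$. The combined multiplier is a constant multiple of $(t-\lambda)^s$.

By (2), the resulting entire solution differs from the normalized one by a zero-free entire factor of order at most $\frac12$. This factor is constant. So the normalized spectral measure is a constant multiple of $(t-\lambda)^sd\rho$, and the spectral asymptotics force the constant to be $1$.

Since $s_0$ depends only on an upper bound for the angular momentum, finitely many such steps lead from $l$ to $l'$. Spectral measures determine operators in $\mathcal B_{l'}$, so the map is well defined. Interchanging $l$ and $l'$ gives its inverse. ∎
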